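# The sharp constant in Schramm's theorem on hyperfinite graph limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schramm proved that if a unimodular random graph with degrees at most $M$ is $(k,\epsilon)$-hyperfinite, then every sufficiently close one is $(k,3\epsilon\log(2M/\epsilon))$-hyperfinite. We replace this bound by $2\epsilon$ and prove that the constant $2$ is optimal. It remains optimal for graphs of maximum degree three, and even if the pieces in the conclusion may have any sublinear size. The upper bound extends to unbounded degrees. It is attained by a single local rule whose radius is polylogarithmic in $k$.

## 1. Introduction

### Definitions

Graphs are simple and locally finite unless stated otherwise, and logarithms are natural. We write $d_v$ for the degree of $v$ and $\partial K$ for the set of edges leaving a vertex set $K$. An edge set $S$ is *$k$-splitting* if every component of $G\setminus S$ has at most $k$ vertices.

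A law $\mu$ on connected rooted graphs $(G,o)$, possibly with marks, is *unimodular* if it satisfies the mass transport principle
$$\mathbb E\sum_v F(G,o,v)=\mathbb E\sum_v F(G,v,o)$$
for all nonnegative, measurable, isomorphism-invariant $F$ [AL]. For unimodular $\mu$ with mean degree $\bar d(\mu)=\mathbb E\,d_o<\infty$, put
$$\operatorname{sep}_k(\mu)=\inf \tfrac12\,\mathbb E\deg_S(o).$$
The infimum is over unimodular triples $(G,o,S)$ with $(G,o)\sim\mu$ and $S$ $k$-splitting. The law $\mu$ is *$(k,\epsilon)$-hyperfinite* if some such triple has $\frac12\mathbb E\deg_S(o)\le\epsilon$.

A finite graph defines a unimodular law by taking the component of a uniform root. In that case $\operatorname{sep}_k(G)=\min |S|/|V(G)|$, the minimum being over $k$-splitting sets [S, Lemma 2.1].

When $\bar d>0$, let $s_k=2\operatorname{sep}_k/\bar d$. This is the *fraction* of edges that must be removed. Let $\mathcal U_M$ be the set of unimodular laws with degrees at most $M$, where $M\ge2$. Let $\Delta_R(\mu,\nu)$ be the total variation distance between the laws of the rooted $R$-balls. Finally, put
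$$\Phi(x)=\frac{2x}{1+x}.$$

### Previous results

Schramm [S] proved that a locally convergent sequence of bounded-degree graphs is hyperfinite if and only if its limit is. He deduced the hard direction from a quantitative theorem: if $\mu\in\mathcal U_M$ is $(k,\epsilon)$-hyperfinite, then every $\nu\in\mathcal U_M$ in some neighbourhood of $\mu$ is $(k,3\epsilon\log(2M/\epsilon))$-hyperfinite.

Benjamini, Schramm and Shapira [BSS] gave a finitary version, with the bound $4\epsilon\log(4M/\epsilon)$ and with balls of radius exponential in $k$. Other approaches are due to Hassidim, Kelner, Nguyen and Onak [HKNO] and to Elek [E].

The best bounds I know of are due to Lovász [L1, L2]. For a finite graph or a graphing he defines the fractional separation number
$$\operatorname{sep}_k^*=\tfrac12\inf\mathbb E\frac{|\partial Y|}{|Y|}.$$
Here $Y$ ranges over random connected sets of at most $k$ vertices such that a uniform point of $Y$ has the distribution of the root. For graphings, $\operatorname{sep}_k$ is defined using Borel sets $S$. Lovász proves $\operatorname{sep}_k^*\le\operatorname{sep}_k\le k\operatorname{sep}_k^*$, and
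$$\operatorname{sep}_k\le\operatorname{sep}_k^*\Big(2+\log\frac{M}{2\operatorname{sep}_k^*}\Big),\qquad \operatorname{sep}_k\le\operatorname{sep}_k^*\,\log_2\frac{8M}{\operatorname{sep}_k^*}$$
for finite graphs and for graphings respectively. He also shows that locally equivalent graphings can have different values of $\operatorname{sep}_k$ [L1, Example 21.12]. So some loss is necessary, but all of these bounds lose an unbounded factor.

### New results

A *local rule of radius $R$* is a measurable, isomorphism-invariant rule that produces an edge set $S$ from a graph with independent uniform vertex labels, in such a way that the edges of $S$ at $v$ are determined by the labelled $R$-ball around $v$. Applied to a unimodular law, it gives a unimodular triple. Below, $C$ is an absolute constant.

**Theorem 1 (a universal rule).** Let $k\ge2$ and $0<\eta\le1$. There is a local rule of radius
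$$R\le C\eta^{-4}(\log k)^2\log(2k/\eta)$$
whose output $S$ is always $k$-splitting, and which satisfies
$$\mathbb E_\mu\deg_S(o)\le\big(\Phi(s_k(\mu))+\eta\big)\,\bar d(\mu)$$
for every unimodular $\mu$ with $0<\bar d(\mu)<\infty$. For graphs with degrees at most $M$ one can take $R\le C\eta^{-4}(\log k)^2\log M$.

**Theorem 2 (the loss is at most 2).** Let $k,\eta,R$ be as in Theorem 1.

**(a)** If $\mu,\nu\in\mathcal U_M$, $0<\epsilon\le M/2$ and $\operatorname{sep}_k(\mu)\le\epsilon$, then
$$\operatorname{sep}_k(\nu)\le\frac{2\epsilon}{1+2\epsilon/M}+\frac M2\big(\eta+\Delta_R(\mu,\nu)\big).$$
In particular, if $\eta=(\epsilon/M)^2$ and $\Delta_R(\mu,\nu)\le\eta$, then $\nu$ is $(k,2\epsilon)$-hyperfinite.

**(b)** Suppose that unimodular laws $\mu_n$ converge locally to a unimodular law $\mu$, and that $\bar d(\mu_n)\to\bar d(\mu)\in(0,\infty)$. No degree bound is assumed. Then $\limsup_n s_k(\mu_n)\le\Phi(s_k(\mu))$.

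**(c)** Every finite graph or graphing with degrees at most $M$ satisfies
$$\operatorname{sep}_k\le\frac{2\operatorname{sep}_k^*}{1+2\operatorname{sep}_k^*/M}.$$
The values of $\operatorname{sep}_k$ for two locally equivalent graphings differ by a factor of at most $2$.

**Theorem 3 (optimality).** In each of the following cases there are $k\in\mathbb N$, $\delta>0$, and sequences $G_n,H_n$ of finite graphs with uniformly bounded degrees, sizes tending to infinity, and *the same* local limit $\mu$, that have the stated properties.

**(a)** Given an integer $m\ge2$ and $\eta>0$: we have $s_k(\mu)\le\limsup_n s_k(G_n)\le 1/m$, while
$$\liminf_n\, s_{\delta|V(H_n)|}(H_n)\ge\Phi(1/m)-\eta=\frac2{m+1}-\eta .$$

**(b)** Given $\epsilon>0$ and $0<\kappa<2$: the law $\mu$ and all $G_n$ are $(k,\epsilon)$-hyperfinite, while no $H_n$ is $(\delta|V(H_n)|,\kappa\epsilon)$-hyperfinite. If $\epsilon\le\epsilon_0(\kappa)$, for a suitable $\epsilon_0(\kappa)>0$, all the graphs can be taken to have maximum degree three.

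Thus $2\epsilon$ is, for every $\epsilon>0$, the best bound in Schramm's theorem that is independent of $k$ and $M$. Section 5 also shows that the constant $2$ in the first inequality of Theorem 2(c) is optimal, and that the radius must be at least of order $\log k$.

### Methods and credit

The upper bound rounds a fractional cover by correlated sampling. This device is due to Broder [Br] and Kleinberg and Tardos [KT], and we use its exponential-clock form [BNS]. Elek and Timár [ET] used the same device to construct partitions of uniformly Borel amenable graphs.

Kuhn, Moscibroda and Wattenhofer [KMW] showed that covering programs can be approximated locally. Our program can have exponentially many variables per vertex as a function of $k$. To obtain a polylogarithmic radius, we combine ball growing [A] with an alternating entropy minimization in the style of [CT], applied only to the vertex marginals.

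The lower bound compares a graph of walks in a directed expander with a cyclic cover of it. Its last step is that a nonconstant cyclic sequence changes value at least twice. This count is used for sampling schemes in de Bruijn graphs [K+], and is related to the lower bounds for correlated sampling in [KT, B+]. Our graphs have almost none of the required short cycles, so the main work is to create these cycles in a limiting model.

## 2. A locally computed fractional cover

Fix $k$ and $\eta$, and set
$$\theta=\eta/5,\quad D=\lceil k/\theta\rceil,\quad r=\lceil4\theta^{-1}\log k\rceil,\quad N=(D+1)^r,\quad T=\lceil\theta^{-2}\log N\rceil.$$
For graphs with degrees at most $M$ we may take $D=M$ instead.

Call $v$ *light* if $1\le d_v\le D$. Every other vertex is isolated or has degree greater than $k/\theta$. Let $G'$ be the subgraph induced by the light vertices. For light $c$, let $B(c)$ be the vertex set of the $r$-ball around $c$ in $G'$, so that $|B(c)|\le N$. Let $\mathcal K_c$ be the family of nonempty subsets of $B(c)$ with at most $k$ elements. Let $\mathcal K$ consist of the members of all the families $\mathcal K_c$ and all singletons.

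Degrees and boundaries always refer to $G$. We write $e(v,K^c)$ for the number of neighbours of $v$ outside $K$.

**Proposition 4.** On every graph there are weights $p:\mathcal K\to[0,\infty)$ and numbers $\gamma(v)$ with the properties below. They are isomorphism-invariant. The number $\gamma(v)$ and the weights of the sets containing $v$ are determined by a ball of radius $O(rT)$ around $v$. Also $|\gamma(v)|\le C'd_v$, where $C'$ does not depend on the graph.

1. For every vertex $v$, $\ \sum_{K\ni v}p(K)\ge1$.
2. For every vertex set $K$ with $|K|\le k$, $\ \sum_{v\in K}\gamma(v)\le|\partial K|$.
3. For every unimodular law with finite mean degree $\bar d$,
$$\mathbb E\sum_{K\ni o}p(K)\,e(o,K^c)\le\mathbb E\gamma(o)+\tfrac94\theta\bar d.$$

**Proof.** *Construction.* At time $t$, each light vertex $v$ holds a strictly positive probability vector $(w^t_{c,v})_{c\in B(v)}$. Initially $w^0_{c,v}=1/|B(v)|$.

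For $t=0,\dots,T-1$, each light vertex $c$ minimizes the function
$$\theta\sum_{K\in\mathcal K_c}\xi(K)|\partial K|+\sum_{v\in B(c)}d_v\Big(y_v\log\frac{y_v}{w^t_{c,v}}-y_v\Big),\qquad\text{where } y_v=\sum_{K\ni v}\xi(K),$$
over $\xi\in[0,\infty)^{\mathcal K_c}$. This function is continuous, convex and coercive. Let $p_c^t$ be its unique minimizer of least Euclidean norm, and let $y^t_{c,v}$ be the corresponding values of $y_v$.

All the $y^t_{c,v}$ are positive. Otherwise, increasing $\xi(\{v\})$ by a small $h>0$ would change the function by $d_vh\log h+O(h)<0$. The first-order conditions are therefore
$$\theta|\partial K|\ge\sum_{v\in K}d_v\log\frac{w^t_{c,v}}{y^t_{c,v}}\quad(K\in\mathcal K_c),\qquad\text{with equality if }p_c^t(K)>0.\tag{1}$$
Now set
$$z_v^t=\sum_{c\in B(v)}y^t_{c,v},\qquad w^{t+1}_{c,v}=y^t_{c,v}/z^t_v .$$

Define $p^t$ by starting from $\sum_c p_c^t$, adding weight $(1-z_v^t)_+$ to the singleton of each light vertex $v$, and giving weight $1$ to every other singleton. Put $p=\frac1T\sum_{t<T}p^t$. Property 1 holds for each $p^t$, hence for $p$.

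Put
$$\beta(v)=\frac1{\theta T}\sum_{t<T}\log\frac1{z_v^t}\ \text{ for light }v,\qquad\beta(v)=1\ \text{ otherwise},$$
and let $\gamma(v)=d_v(\beta(v)-2\theta)$.

Each round enlarges the radius of dependence by at most $2r$, which gives the locality claim. At a light vertex, all the quantities above depend only on a ball of bounded radius in $G'$, marked with the degrees in $G$. There are finitely many such marked balls, so these quantities take finitely many values. This gives the bound on $|\gamma|$, and justifies the signed mass transports below.

*Property 2.* We have $\log(w^t_{c,v}/y^t_{c,v})=\log(w^t_{c,v}/w^{t+1}_{c,v})+\log(1/z^t_v)$. Since $w^0_{c,v}\ge1/N$ and $w^T_{c,v}\le1$,
$$\sum_{t<T}\log\frac{w^t_{c,v}}{y^t_{c,v}}\ge-\log N+\theta T\beta(v)\ge\theta T(\beta(v)-\theta).$$
Summing (1) over $t$ gives
$$\sum_{v\in K}d_v(\beta(v)-\theta)\le|\partial K|\qquad(K\in\mathcal K_c).\tag{2}$$

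Next let $K$ be any set of at most $k$ light vertices. We split $G[K]$ into pieces. Pick a vertex $c$ in the part that remains. If $c$ is isolated there, remove $\{c\}$. Otherwise let $e_j\ge1$, for $j\ge1$, be the number of edges spanned by the $j$-ball around $c$ in the remaining graph. Some $j\in\{1,\dots,r\}$ has $e_{j+1}\le(1+\theta)e_j$, since otherwise
$$e_{r+1}>(1+\theta)^r\ge \exp(r\theta/2)\ge k^2.$$
Remove that $j$-ball, which cuts at most $\theta e_j$ edges, and continue.

Each resulting piece $K_i$ lies in some $\mathcal K_c$, and at most $\theta|E(G[K])|$ edges join different pieces. Hence
$$\sum_i|\partial K_i|\le|\partial K|+\theta\sum_{v\in K}d_v.$$
Summing (2) over the pieces proves Property 2 for $K$.

Finally, suppose that $|K|\le k$ and that $v\in K$ is not light. Then $v$ has at most $\theta d_v$ neighbours in $K$, so
$$|\partial K|\ge|\partial(K\setminus\{v\})|+(1-2\theta)d_v=|\partial(K\setminus\{v\})|+\gamma(v).$$
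Removing such vertices one at a time proves Property 2 in general.

*Property 3.* Fix $t$. For light $c$ and $v\in B(c)$ define
$$F_1(c,v)=\sum_{K\in\mathcal K_c,\ K\ni v}p_c^t(K)\,e(v,K^c),\qquad F_2(c,v)=\theta^{-1}d_v\,y^t_{c,v}\log\frac{w^t_{c,v}}{y^t_{c,v}},$$
and let both functions vanish on all other pairs. Multiplying (1) by $p_c^t(K)$ and summing over $K$ gives $\sum_vF_1(c,v)=\sum_vF_2(c,v)$. By mass transport,
$$\mathbb E\sum_cF_1(c,o)=\mathbb E\sum_cF_2(c,o).$$

Suppose $o$ is light, and write $z=z_o^t$. Jensen's inequality and $\sum_cw^t_{c,o}=1$ give
$$\sum_cF_2(c,o)\le\theta^{-1}d_o\,z\log(1/z).$$
The weight added to $\{o\}$ contributes a further $d_o(1-z)_+$ to $\sum_{K\ni o}p^t(K)e(o,K^c)$. For all $z>0$ we have $(1-z)\log(1/z)\ge(1-z)_+^2$, and for all real $u$ we have $u-u^2/\theta\le\theta/4$. Therefore
$$\theta^{-1}z\log(1/z)+(1-z)_+\le\theta^{-1}\log(1/z)+\theta/4 .$$

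A root that is not light contributes exactly $d_o=d_o\beta(o)$. Taking expectations and averaging over $t$, we obtain
$$\mathbb E\sum_{K\ni o}p(K)e(o,K^c)\le\mathbb E\big[d_o(\beta(o)+\theta/4)\big]=\mathbb E\gamma(o)+\tfrac94\theta\bar d.\qquad\square$$

## 3. Proofs of Theorems 1 and 2

### The rule

Attach independent standard exponential variables $\tau_K$ to the sets $K\in\mathcal K$. Each vertex $v$ *picks*, among the finitely many sets $K\ni v$ with $p(K)>0$, the one that minimizes $\tau_K/p(K)$. Let $S$ be the set of edges whose ends pick different sets. Every component of $G\setminus S$ lies inside a picked set, so $S$ is $k$-splitting.

The variables $\tau_K$ can be generated from vertex labels. Decode each label into a uniform priority and an independent sequence of independent exponentials. Let each set be owned by its member of least priority. Each vertex orders the sets it owns lexicographically by their sorted lists of priorities, and assigns its exponentials in that order. A vertex whose computation meets a tie picks its own singleton, so $S$ is $k$-splitting for every labelling.

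This is a local rule of radius $O(rT)=O(\eta^{-4}(\log k)^2\log(D+1))$.

### Its cost

For an edge $uv$ put
$$a_{uv}=\sum_{K\ni u,\ K\not\ni v}p(K),\qquad x_{uv}=\tfrac12(a_{uv}+a_{vu}).$$
By Property 1, the sets meeting $\{u,v\}$ have total weight at least $1+\max(a_{uv},a_{vu})\ge1+x_{uv}$. The probability that a given one of them minimizes $\tau_K/p(K)$ is proportional to its weight. If the minimizer contains both $u$ and $v$, then both pick it. Hence
$$\mathbb P(uv\in S\mid G)\le\frac{2x_{uv}}{1+x_{uv}}=\Phi(x_{uv}).$$

Let $\mu$ be unimodular with $0<\bar d<\infty$, and suppose that $\mathbb E\gamma(o)\le2\epsilon$ for some $\epsilon\ge0$. By mass transport and Property 3,
$$\mathbb E\sum_{v\sim o}x_{ov}=\mathbb E\sum_{v\sim o}a_{ov}=\mathbb E\sum_{K\ni o}p(K)e(o,K^c)\le2\epsilon+\tfrac94\theta\bar d.$$
The function $\Phi$ is increasing, concave and $2$-Lipschitz on $[0,\infty)$, and $\frac92\theta\le\eta$. Jensen's inequality gives
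$$\tfrac12\,\mathbb E\deg_S(o)\le\frac{\bar d}2\Big(\Phi\big(2\epsilon/\bar d\big)+\eta\Big)=\frac{2\epsilon}{1+2\epsilon/\bar d}+\frac{\bar d\eta}2.\tag{3}$$

**Proof of Theorem 1.** Let $(G,o,S_0)$ be a unimodular triple with $(G,o)\sim\mu$ and $S_0$ $k$-splitting. Let $K_o$ be the component of $o$ in $G\setminus S_0$. Mass transport within components and Property 2 give
$$\mathbb E\gamma(o)=\mathbb E\frac{\sum_{v\in K_o}\gamma(v)}{|K_o|}\le\mathbb E\frac{|\partial K_o|}{|K_o|}\le\mathbb E\frac{\sum_{v\in K_o}\deg_{S_0}(v)}{|K_o|}=\mathbb E\deg_{S_0}(o).\tag{4}$$
So (3) applies with $\epsilon=\operatorname{sep}_k(\mu)$. $\square$

**Proof of Theorem 2.** Let $h(G,o)=\mathbb E[\deg_S(o)\mid G,o]$. This is a function of the $R$-ball, and $0\le h\le d_o$. For every unimodular $\nu$ we have $\operatorname{sep}_k(\nu)\le\frac12\mathbb E_\nu h$.

(a) By (3), (4) and $\bar d(\mu)\le M$,
$$\tfrac12\mathbb E_\mu h\le\frac{2\epsilon}{1+2\epsilon/M}+\frac{M\eta}2.$$
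This also holds trivially if $\bar d(\mu)=0$. Moreover $\mathbb E_\nu h\le\mathbb E_\mu h+M\Delta_R(\mu,\nu)$, which proves the inequality.

For the last assertion, $\epsilon\le M/2$ gives $2\epsilon/(1+2\epsilon/M)\le2\epsilon-2\epsilon^2/M$. The error term is at most $\epsilon^2/M$, so $\operatorname{sep}_k(\nu)<2\epsilon$.

(b) Apply Fatou's lemma to the nonnegative local function $d_o-h$. Since the mean degrees converge, we get $\limsup_n\mathbb E_{\mu_n}h\le\mathbb E_\mu h$. Now use Theorem 1 and let $\eta\to0$.

(c) Let $Y$ be a random set as in the definition of $\operatorname{sep}_k^*$. By Property 2,
$$\mathbb E\gamma(o)=\mathbb E\Big[\frac1{|Y|}\sum_{v\in Y}\gamma(v)\Big]\le\mathbb E\frac{|\partial Y|}{|Y|}.$$
So (3) holds with $\epsilon=\operatorname{sep}_k^*$, the case $\bar d=0$ being trivial.

It remains to remove the randomness. By [KST], there is a Borel colouring with finitely many colours in which distinct points at distance at most $2R$ have different colours. Assign independent uniform labels to the colours, and give each point the label of its colour. The labels in each $R$-ball are then independent. By Fubini's theorem, some choice of labels gives a Borel $k$-splitting set that satisfies (3). Let $\eta\to0$.

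Finally, $\mathbb E\gamma(o)$ has the same value in locally equivalent graphings $\mathbf G_1,\mathbf G_2$. The same argument therefore gives
$$\operatorname{sep}_k(\mathbf G_2)\le2\operatorname{sep}_k^*(\mathbf G_1)\le2\operatorname{sep}_k(\mathbf G_1).\qquad\square$$

## 4. Colouring the walks of a directed expander

Fix $m\ge2$. Let $X$ be a finite set with permutations $\pi_1,\dots,\pi_q$. We view it as a directed multigraph with an arc $v\to\pi_iv$, labelled $i$, for each $v$ and $i$. Let $\lambda(X)$ be the $\ell^2$ operator norm of $\frac1q\sum_i\pi_i$ on functions of mean zero.

A *$j$-walk* is a directed walk with $j$ vertices and $j-1$ arcs, the arcs being part of the data. Let $W_j(X)$ be the set of $j$-walks. The *prefix* and *suffix* of a walk are obtained by deleting its last step and its first step, respectively.

Let $L(X)$ be the undirected multigraph with vertex set $W_m(X)$ and edge set $W_{m+1}(X)$, in which each $(m+1)$-walk joins its prefix to its suffix. It is $2q$-regular.

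We use Finner's inequality [Fi] in the following form. Suppose that events $A_i$ are each determined by some of finitely many independent variables, and that each variable is used by at most $m$ of the events. Then $\mathbb P(\bigcap_iA_i)\le\prod_i\mathbb P(A_i)^{1/m}$.

**Proposition 5.** For all $Q\in\mathbb N$ and $\alpha,\zeta>0$ there is $\lambda_0=\lambda_0(m,Q,\alpha,\zeta)>0$ with the following property. Suppose that $\lambda(X)\le\lambda_0$, and that every colour class of $f:W_m(X)\to\{1,\dots,Q\}$ has density at most $\alpha$. Then the fraction of edges of $L(X)$ whose ends have different colours is at least
$$\frac2{m+1}\big(1-\alpha^{1/m}\big)-\zeta.$$

Note that $\lambda_0$ depends on neither $q$ nor $|X|$.

**Proof.** Suppose not, and take counterexamples $(X_n,f_n)$ with $\lambda(X_n)\to0$.

*Step 1: a limit.* An *observable of level $j$* is a uniformly bounded sequence $a=(a_n)$ of functions $a_n:W_j(X_n)\to\mathbb R$. For $j\ge2$, let $\bar a$ be the observable of level $j-1$ such that $\bar a_n(w)$ is the average of $a_n$ over the $j$-walks with suffix $w$.

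By closing under countably many operations, choose countable unital $\mathbb Q$-algebras $\mathcal A_1,\dots,\mathcal A_m$ of observables of levels $1,\dots,m$ such that:

- $f=(f_n)$ belongs to $\mathcal A_m$;
- composition with the prefix map and with the suffix map sends $\mathcal A_{j-1}$ into $\mathcal A_j$;
- the map $a\mapsto\bar a$ sends $\mathcal A_j$ into $\mathcal A_{j-1}$.

Let $\omega_n$ be a uniform $(m+1)$-walk in $X_n$. For an interval $I\subset\{1,\dots,m+1\}$ with $1\le|I|\le m$, put
$$Z_I^n=\big(a_n(\omega_n|_I)\big)_{a\in\mathcal A_{|I|}}\in\mathbb R^{\mathcal A_{|I|}}.$$
There are countably many coordinates, each of them bounded. So along a subsequence the family $(Z_I^n)_I$ converges jointly in law to a family $(Z_I)_I$. We claim the following.

**(A)** For intervals $J\subseteq I$, the variable $Z_J$ is almost surely a function of $Z_I$. The joint law of $(Z_J)_{J\subseteq I}$ does not change when $I$ is translated.

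**(B)** The variables $Z_{\{1\}}$ and $Z_{\{2\}}$ are independent. For $2\le j\le m$, the variables $Z_{[1,j]}$ and $Z_{[2,j+1]}$ are conditionally independent given $Z_{[2,j]}$.

For (A), each coordinate of $Z_J^n$ equals a fixed coordinate of $Z_I^n$, and $\omega_n|_I$ is a uniform $|I|$-walk. Both facts pass to the limit.

For (B), note that a product of coordinates of $Z_I$ is almost surely again a coordinate. Hence the coordinates $Z_I(a)$ span a dense subspace of $L^2(\sigma(Z_I))$.

For $a,b\in\mathcal A_1$, the covariance of $Z^n_{\{1\}}(a)$ and $Z^n_{\{2\}}(b)$ has absolute value at most $\lambda(X_n)\|a_n\|_\infty\|b_n\|_\infty$, which tends to $0$. With density, this proves the first assertion of (B).

Now let $j\ge2$ and $a,b\in\mathcal A_j$. Given the rest of $\omega_n$, its first arc is uniform among the arcs entering its second vertex. Passing to the limit,
$$\mathbb E\big[Z_{[1,j]}(a)\,Z_{[2,j+1]}(b)\big]=\mathbb E\big[Z_{[2,j]}(\bar a)\,Z_{[2,j+1]}(b)\big].$$
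By density and (A), $\mathbb E[Z_{[1,j]}(a)\mid Z_{[2,j+1]}]=Z_{[2,j]}(\bar a)$. By density again, the conditional expectation given $Z_{[2,j+1]}$ of any square-integrable function of $Z_{[1,j]}$ is a function of $Z_{[2,j]}$. This proves (B).

*Step 2: wrapping the limit around a cycle.* Consider the cyclic intervals $I\subset\mathbb Z/(m+1)\mathbb Z$ of lengths $1,\dots,m$, and give them independent uniform variables $U_I$. When $|I|\ge2$, write $I^-$ and $I^+$ for $I$ without its last point and without its first point, respectively.

Our variables take values in Polish spaces, so their conditional laws can be sampled by measurable functions. Let $U$ be uniform and independent of all the $Z_I$. Choose $\psi_1$ so that $\psi_1(U)$ has the law of $Z_{\{1\}}$. For $2\le j\le m$ choose $\psi_j$ so that
$$\big(Z_{[1,j-1]},\,Z_{[2,j]},\,\psi_j(Z_{[1,j-1]},Z_{[2,j]},U)\big)\overset{d}{=}\big(Z_{[1,j-1]},\,Z_{[2,j]},\,Z_{[1,j]}\big).$$
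Define recursively
$$Y_I=\psi_1(U_I)\ \text{ if }|I|=1,\qquad Y_I=\psi_{|I|}(Y_{I^-},Y_{I^+},U_I)\ \text{ if }|I|\ge2 .$$
Thus $Y_I$ depends only on the variables $U_J$ with $J\subseteq I$. We claim that every cyclic interval $I$ of length $j\le m$ satisfies
$$(Y_I,Y_{I+1})\overset d=(Z_{[1,j]},Z_{[2,j+1]}).\tag{5}$$

For $j=1$ this follows from (A) and (B). Let $j\ge2$, and assume (5) for smaller lengths. By the choice of the functions $\psi_i$, every cyclic interval $I'$ of length $i\in[2,j]$ satisfies
$$(Y_{I'^-},Y_{I'^+},Y_{I'})\overset d=(Z_{[1,i-1]},Z_{[2,i]},Z_{[1,i]}).\tag{6}$$
By (A) and iteration, $Y_{I'}$ therefore almost surely determines $Y_{I''}$ for every subinterval $I''$ of $I'$.

Put $J=I^+=(I+1)^-$. By (6) and (A),
$$(Y_I,Y_J)\overset d=(Z_{[1,j]},Z_{[2,j]}),\qquad (Y_J,Y_{I+1})\overset d=(Z_{[2,j]},Z_{[2,j+1]}).$$
In view of (B), it remains to show that $Y_I$ and $Y_{I+1}$ are conditionally independent given $Y_J$. The recursion shows that, almost surely:

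- $Y_J$ is a function of the variables $U_{I'}$ with $I'\subseteq J$;
- $Y_I$ is a function of $Y_J$ and the variables $U_{I'}$ with $I'$ an initial segment of $I$;
- $Y_{I+1}$ is a function of $Y_J$ and the variables $U_{I'}$ with $I'$ a final segment of $I+1$.

These three families of intervals are disjoint. Indeed, since $j\le m$, the first point of $I$ is not in $I+1$, and the last point of $I+1$ is not in $I$. Conditional independence follows, and (5) is proved.

*Step 3: counting changes of colour.* Let $I_0,\dots,I_m$ be the cyclic intervals of length $m$, in cyclic order, and let $C_i=Y_{I_i}(f)$. By (5), each $C_i$ takes values in $\{1,\dots,Q\}$, and the probabilities $\rho_s=\mathbb P(C_i=s)$ are at most $\alpha$ and do not depend on $i$. Also by (5), for each $i$ modulo $m+1$, the probability $\mathbb P(C_i\ne C_{i+1})$ equals the limiting fraction $\sigma$ of edges of $L(X_n)$ whose ends have different colours.

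A nonempty cyclic interval is contained in at most $m$ of the $I_i$. Finner's inequality gives
$$\mathbb P(C_0=\dots=C_m)\le\sum_s\rho_s^{(m+1)/m}\le\alpha^{1/m}.$$
A nonconstant cyclic sequence changes value at least twice. Hence $(m+1)\sigma\ge2(1-\alpha^{1/m})$, which contradicts the choice of $(X_n,f_n)$. $\square$

## 5. Proof of Theorem 3

### Directed expanders

Fix an even $q\ge4$, and let $\pi_1,\dots,\pi_q$ be independent uniform $n\times n$ permutation matrices. With $A=\sum_i\pi_i$ we have
$$A^*A=qI+\sum_{i<j}\big(\pi_i^{-1}\pi_j+\pi_j^{-1}\pi_i\big).$$
Split the pairs $\{i,j\}$ into $q-1$ perfect matchings. The terms of one matching sum to the adjacency matrix of the random $q$-regular graph generated by $q/2$ independent uniform permutations. By Friedman's theorem [Fr], with probability tending to $1$ this matrix has norm at most $2\sqrt{q-1}+1$ on vectors of mean zero. On such vectors, therefore,
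$$\|A\|^2\le q+(q-1)(2\sqrt{q-1}+1)\le4q^{3/2}.$$

The underlying undirected multigraph of the $\pi_i$ has a bounded expected number of cycles of each fixed length. So we can fix a deterministic sequence $X_n$, for large $n$, with $|X_n|=n$ and $\lambda(X_n)\le2q^{-1/4}$, that converges locally as a labelled digraph to the Cayley tree of the free group on $q$ generators.

Let $X_n'=X_n\times\mathbb Z/m\mathbb Z$, with the permutations $(v,t)\mapsto(\pi_iv,t+1)$. A word that fixes a point of $X_n'$ also fixes its projection to $X_n$. Hence $X_n'$ converges to the same labelled tree. Set
$$G_n=L(X_n'),\qquad H_n=L(X_n).$$

A ball around a walk in $L(X)$ is determined by the labels of the walk and by a labelled ball in $X$ around its first vertex. So $G_n$ and $H_n$ have the same local limit $\mu$, which is a simple $2q$-regular graph. In particular they have only $o(n)$ loops and parallel edges. We delete these, which changes all the edge counts below by $o(n)$.

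### Part (a)

Every $m$-walk in $X_n'$ visits $X_n\times\{0\}$ exactly once. Group the walks according to the vertex visited there. Each group has $k:=mq^{m-1}$ members. The prefix and suffix of an $(m+1)$-walk lie in the same group unless the walk starts in $X_n\times\{0\}$. Therefore $s_k(G_n)\le1/m+o(1)$. Taking a subsequential local limit of the graphs $G_n$, marked with optimal $k$-splitting sets, gives $s_k(\mu)\le\limsup_n s_k(G_n)$.

Choose $\alpha\in(0,1)$ with $\alpha^{1/m}\le\eta/2$. Put $\delta=\alpha/2$, $Q=\lfloor1/\delta\rfloor+1$ and $\zeta=\eta/2$. Take $q$ so large that $2q^{-1/4}\le\lambda_0(m,Q,\alpha,\zeta)$.

Let $S$ be $\delta|V(H_n)|$-splitting in $H_n$. Merge the components of $H_n\setminus S$ greedily into classes, closing a class as soon as its density reaches $\delta$. This gives at most $Q$ classes, each of density at most $\alpha$. Every edge between different classes is in $S$. By Proposition 5,
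$$\frac{|S|}{|E(H_n)|}\ge\frac2{m+1}-\eta-o(1).$$

### Part (b), with unrestricted degree bound

Choose $m$ and $\eta$ with $m\big(\frac2{m+1}-\eta\big)>\kappa$. With $a=q/m$, part (a) gives
$$\limsup_n\operatorname{sep}_k(G_n)\le a,\qquad\liminf_n\operatorname{sep}_{\delta|V(H_n)|}(H_n)>\kappa a.\tag{7}$$

Any two sequences with the same limit that satisfy (7) yield (b) for every $\epsilon\le a$, as follows. Add isolated vertices to both, so that the original vertices form an asymptotic fraction $\rho$ slightly smaller than $\epsilon/a$. Replace $\delta$ by $\rho\delta/2$, and discard finitely many terms. The new common limit is $(k,\epsilon)$-hyperfinite, again by taking a limit of marked graphs.

Since $q$ can be arbitrarily large, this covers every $\epsilon>0$.

### Part (b), with maximum degree three

We build a gadget with $\ell=2q$ terminals, numbered $1,\dots,\ell$.

- For each $i\in\{1,\dots,2\ell\}$, take a path $P_i$ whose vertices are the pairs $(i,j)$ with $j\in\{1,\dots,2\ell\}\setminus\{i\}$.
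- Join $(i,j)$ to $(j,i)$ for all $i\ne j$.
- Join terminal $u$ to the first vertices of $P_{2u-1}$ and $P_{2u}$.

Terminals have degree two, and all degrees are at most three. Let $g$ be the number of vertices of the gadget.

A vertex set $K$ of the gadget that contains $s\le\ell/2$ terminals has at least $2s$ boundary edges in the gadget. To see this, match the $2s$ paths attached to terminals in $K$ with distinct paths attached to terminals outside $K$. A matched pair $P_i,P_j$ gives a route between the two terminals through the edge joining $(i,j)$ to $(j,i)$. These $2s$ routes are edge-disjoint.

Now colour the gadget arbitrarily, and choose a *leading* colour that appears on the largest number of terminals. Every other colour appears on at most $\ell/2$ terminals. Each bichromatic edge lies in the boundary of exactly two colour classes. Consequently:

$(*)$ The number of bichromatic edges in the gadget is at least the number of terminals that do not have the leading colour.

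Form $\widehat G_n$ and $\widehat H_n$ by replacing each vertex of $G_n$ and $H_n$ with a gadget. An edge at a walk is specified by the end at which the walk is extended and by the label of the new arc. Use these $2q$ possibilities to attach the edges to distinct terminals. This is a local operation on the labelled digraphs, so $\widehat G_n$ and $\widehat H_n$ have the same local limit. Their degrees are at most three, and
$$\operatorname{sep}_{gk}(\widehat G_n)\le\operatorname{sep}_k(G_n)/g.$$

Let $S$ split $\widehat H_n$ into components with at most $(\delta/g)|V(\widehat H_n)|=\delta|V(H_n)|$ vertices. Colour the vertices by their components, and then recolour each gadget entirely with its leading colour. Each terminal has at most one edge leaving its gadget. So by $(*)$ the number of bichromatic edges does not increase, and it remains at most $|S|$.

Each colour is leading in at most $\delta|V(H_n)|$ gadgets. The bichromatic edges therefore form a $\delta|V(H_n)|$-splitting set of $H_n$. Hence (7) holds for $\widehat G_n,\widehat H_n$ with $(k,\delta,a)$ replaced by $(gk,\delta/g,a/g)$. This proves (b) with $\epsilon_0(\kappa)=a/g$. $\square$

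### The gap in Lovász's relaxation

In $H_n$, for each $v\in X_n$, give weight $1/m$ to the set of self-avoiding $m$-walks through $v$. This set has at most $k=mq^{m-1}$ members. Give weight $1$ to the singleton of each of the $o(n)$ other $m$-walks. Every vertex of $H_n$ is then covered with total weight exactly $1$, and all but $o(n)$ edges lie in the boundary of exactly two of the sets, each of weight $1/m$.

Split the sets into connected components, and sample a component with probability proportional to its weight times its size. This shows that
$$\operatorname{sep}_k^*(H_n)\le \frac qm+o(1),\qquad\text{whereas}\qquad\operatorname{sep}_k(H_n)\ge q\Big(\frac2{m+1}-\eta\Big)-o(1).$$
Together with Theorem 2(c), it follows that the supremum of $\operatorname{sep}_k/\operatorname{sep}_k^*$, over all $k$ and all finite graphs with $\operatorname{sep}_k^*>0$, is exactly $2$.

### A lower bound on the radius

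For large $k$ there are cubic graphs with at most $k$ vertices and girth $\Omega(\log k)$ [ES]. They have $\operatorname{sep}_k=0$, and their balls agree with those of the cubic tree up to radius $\Omega(\log k)$. In the tree, every finite set satisfies $|\partial K|\ge|K|$, so the last steps of (4) give $\operatorname{sep}_k\ge1/2$. Thus Theorem 2(a), with $M=3$ and small fixed $\epsilon$ and $\eta$, requires $R=\Omega(\log k)$.

### What remains open

For fixed $M\ge3$ and fixed small $\eta$, the best radius lies between the orders $\log k$ and $(\log k)^2$, and I have not determined it. The bound $2\epsilon$ is proved optimal for every $\epsilon$. The finer bound $\Phi(x)$ on edge fractions is proved optimal here only at the points $x=1/m$.
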